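\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\oc}{\mathrm{o}}

\begin{document}

\title{Hall--Littlewood indices of Higgsless orthosymplectic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Hall--Littlewood indices of the Higgsless orthosymplectic quivers of types $D_{2m}$, $E_7$ and $E_8$, which are integrals over products of orthogonal and symplectic groups. This proves three formulas conjectured by Jiang. We also prove a refinement: if the full orthogonal groups are used and any product of determinants is inserted, then the integral is a single signed power of $t$. The proof treats the ranks of the groups as a weight of the underlying root system. Bounded Littlewood sums give recurrences in this weight, and we solve them by a sum over the lattice points on a sphere.
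\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The superconformal index of a four-dimensional $\mathcal N=2$ gauge theory is an integral over its gauge group. Its Hall--Littlewood limit, introduced by Gadde, Rastelli, Razamat and Yan \cite{GRRY}, is the graded Euler characteristic of the invariant part of the Koszul complex of a moment map. When the components of the moment map form a regular sequence, this is the Hilbert series of the Hamiltonian reduction, which is called the Higgs branch. The standard examples with orthogonal and symplectic groups are the linear quivers of Kraft and Procesi \cite{KP}, whose reductions are closures of nilpotent orbits.

At the other extreme are the \emph{Higgsless} theories, for which the Higgs branch is a point. They are of interest because their vertex algebras \cite{BLLPRV} are expected to be strongly finite \cite{BR}. The interacting Lagrangian ones were classified by Chen, Deb and Rastelli \cite{CDR}, with two further examples found by Jiang, see \cite[Section 2.1]{J}. The list consists of three sporadic theories, whose Hall--Littlewood indices are given in \cite{CDR}, and one orthosymplectic quiver for each of the Dynkin diagrams $D_{2m}$, $E_7$ and $E_8$. Candidates for their vertex algebras are studied in \cite{CDR,J,VA}.

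Jiang \cite[(2.16)--(2.18)]{J} found from series expansions that the Hall--Littlewood indices of these quivers appear to be very sparse polynomials. For instance, the index of type $E_8$ is a $64$-dimensional torus integral, and its expansion showed only three terms. He checked his formulas through order $t^{120}$ for $E_7$, through order $t^{70}$ for $E_8$, and through order $t^{50}$ for $D_{2m}$ with $2\leq m\leq 11$. They are also the Hall--Littlewood limits of his conjectural formula for the Macdonald index \cite[Section 6.1]{J}.

In this paper we prove these formulas for all the quivers, by one argument and with no computer calculation. We allow the ranks of the groups to vary, and encode them by a weight $\mu$ of the root system. If one group is slightly too large for its neighbours, its integral can be written in terms of smaller groups, and this acts on $\mu$ much like a simple reflection. The idea of lowering ranks by reflections is familiar from quiver varieties \cite{N} and from three-dimensional dualities \cite{GW,Y}. The difficulty here is that at a symplectic vertex our identities hold only on half of the components of the neighbouring orthogonal groups. We therefore keep track of all the components, and show that the partial relations at adjacent vertices together determine the integral.

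\subsection{Main results}

\subsubsection{The quivers}
Let $\Gamma$ be the Dynkin diagram $D_{2m}$ with $m\geq2$, $E_7$ or $E_8$. Its vertex set $I$ is numbered as in \cite{B}, and $i\sim j$ means that $i$ and $j$ are adjacent. Split $I=I_+\sqcup I_-$ into the two classes of the bipartition, with the trivalent vertex in $I_-$. Thus $I_+=\{1,3,\dots,2m-1,2m\}$ in type $D$, and $I_+=\{2,3,5,7\}$ in type $E$.

Write $Sp(n)$ for the compact symplectic group of $n\times n$ matrices. The Higgsless quivers carry orthogonal groups on $I_+$ and symplectic groups on $I_-$, as follows:
\begin{align*}
D_{2m}:&\quad SO(4)-Sp(4)-SO(8)-Sp(8)-\dots-SO(4m-4)-\underline{Sp(4m-4)}-SO(2m),\\
E_7:&\quad Sp(4)-SO(12)-\underline{Sp(16)}-SO(14)-Sp(8)-SO(6),\\
E_8:&\quad Sp(8)-SO(20)-\underline{Sp(28)}-SO(24)-Sp(16)-SO(12)-Sp(4).
\end{align*}
The underlined vertex has one more neighbour, which is $SO(2m)$, $SO(10)$ and $SO(16)$ respectively. For a tuple $g=(g_i)_{i\in I}$ of orthogonal and symplectic matrices, let
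\begin{equation*}
\Omega(g)=\frac{\prod_{i\in I}\det(1-t\Ad g_i)}{\prod_{\{i,j\}:\,i\sim j}\det(1-t^{1/2}g_i\otimes g_j)}.
\end{equation*}
The \emph{Hall--Littlewood index} $\mathcal I_\Gamma(t)$ is the integral of $\Omega$ over the product of the groups above. All integrals are taken against the Haar probability measure, and are regarded as formal series in $t^{1/2}$.

\begin{thm}
\label{thm:index}
We have
\begin{align*}
\mathcal I_{D_{2m}}(t)&=\sum_{j=0}^m\binom mj t^{2mj-\binom j2}+(-2)^mt^{m^2},\\
\mathcal I_{E_7}(t)&=1-7t^{15}+7t^{19}-t^{28},\\
\mathcal I_{E_8}(t)&=1+14t^{31}+t^{50}.
\end{align*}
\end{thm}

\begin{rmk}
These are the formulas of \cite{J}, where $D_{2m}$ is called $\widehat{\mathcal D}_{m-1}$. Together with the sporadic cases in \cite{CDR}, they give the Hall--Littlewood index of every theory in the classification.
\end{rmk}

\subsubsection{A refinement by determinants}
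Let $R$ be the root system of $\Gamma$, with $(\alpha,\alpha)=2$ for all roots. We use the usual notation $\alpha_i$, $\omega_i$, $Q$, $P$, $W$, $\rho$ and $\theta$ for the simple roots, fundamental weights, root lattice, weight lattice, Weyl group, Weyl vector and highest root. For $\lambda\in P$ we write $\lambda_i=(\lambda,\alpha_i)$, and $\lambda^+$ is the dominant weight in $W\lambda$. Define
\begin{equation*}
\sigma=\sum_{i\in I_+}\omega_i-\sum_{j\in I_-}\omega_j,
\qquad
\Sigma(\mu)=\{\lambda\in P:(\lambda,\mu-\lambda)=0\}.
\end{equation*}
The set $\Sigma(\mu)$ consists of the weights on the sphere with diameter $[0,\mu]$. Applying the Cartan matrix shows that the coefficients of $2\sigma$ in the simple roots are the ranks of the groups listed above.

Introduce commuting variables $z_i$ for $i\in I_+$, subject to $z_i^2=1$, and put $z^\lambda=\prod_{i\in I_+}z_i^{\lambda_i}$. For $\mu\in\sigma+Q$, define integers $r_i$ by $\mu+\sigma=\sum_ir_i\alpha_i$. If they are all nonnegative, let
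\begin{equation}
\label{eq:F}
G(\mu)=\prod_{i\in I_+}O(2r_i)\times\prod_{j\in I_-}Sp(2r_j),
\qquad
F(\mu)=\int_{G(\mu)}\Omega(g)\prod_{i\in I_+}(1+z_i\det g_i)\,dg.
\end{equation}
Here $O(0)$ and $Sp(0)$ are trivial groups, and the empty matrix has determinant $1$. If some $r_i$ is negative, let $F(\mu)=0$. Setting all $z_i=1$ in $F(\sigma)$ gives $\mathcal I_\Gamma(t)$.

\begin{thm}
\label{thm:refined}
We have
\begin{equation*}
F(\sigma)=\sum_{\lambda\in\Sigma(\sigma)}(-1)^{2(\lambda,\lambda)}\,t^{(\lambda,\lambda)+(\lambda^+,\rho)}\,z^\lambda,
\end{equation*}
and every squarefree monomial in the $z_i$ occurs exactly once in this sum.
\end{thm}

\begin{rmk}
The exponent and the sign are the conformal weight and the parity attached to $\lambda^+$ in Jiang's character formula \cite[(3.18)--(3.20)]{J}, and the description of these indices through the weight lattice of $\Gamma$ is modelled on his proposals. We will obtain Theorem \ref{thm:refined} from Theorem \ref{thm:general}, which evaluates $F(\mu)$ for every $\mu\in\sigma+Q$ in the convex hull of $W\sigma$.
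\end{rmk}

\begin{ex}
In type $D_4$ we have $\sigma=\alpha_1+\alpha_2+\alpha_3+\alpha_4$. The weights $\alpha_2$ and $\sigma$ correspond to the groups $O(2)^3\times Sp(4)$ and $O(4)^3\times Sp(4)$, and our formulas give
\begin{align*}
F(\alpha_2)&=1-t^3(z_1+z_3+z_4)+t^2(z_1z_3+z_1z_4+z_3z_4)-t^4z_1z_3z_4,\\
F(\sigma)&=1+t^4(z_1+z_3+z_4)+t^4(z_1z_3+z_1z_4+z_3z_4)+t^7z_1z_3z_4.
\end{align*}
The second line comes from the first by replacing each $z_i$ with $-tz_i$, which is an instance of the recurrences below. At $z_i=1$ it becomes $1+6t^4+t^7$.
\end{ex}

\subsection{Further directions}
We do not prove Jiang's formula for the Macdonald index, and we know of no $q$-analogue of the identities in Section \ref{sec:reduction}. Our results also concern Euler characteristics only. Theorem \ref{thm:refined} suggests that the semi-invariant part of the Koszul homology is one-dimensional for each character of $G(\sigma)$, and we leave this as a question.

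\subsection{Organization}
Section \ref{sec:prelim} collects facts about universal characters and about the weight $\sigma$. In Section \ref{sec:reduction} we derive the recurrences for $F$ and identify the initial values which determine a solution. Section \ref{sec:solution} gives an explicit solution. In Section \ref{sec:terminal} we show that it has the same initial values as $F$, and deduce the main theorems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Universal characters}
For a square matrix $w$, let $E_k=\tr\Lambda^kw$, which is zero for $k<0$. Let $\nu$ be a partition with column lengths $\nu'_1\geq\nu'_2\geq\cdots$. The universal symplectic and orthogonal characters of Koike and Terada \cite{KT} are
\begin{equation}
\label{eq:JT}
\spc_\nu(w)=\det\big(E_{\nu'_a-a+b}-E_{\nu'_a-a-b}\big)_{a,b=1}^p,
\qquad
\oc_\nu(w)=\tfrac12\det\big(E_{\nu'_a-a+b}+E_{\nu'_a-a-b+2}\big)_{a,b=1}^p,
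\end{equation}
where $p\geq\max(\nu_1,1)$ is arbitrary. For square matrices $g$ and $w$ of any sizes, they satisfy Littlewood's identities \cite{KT}
\begin{equation}
\label{eq:cauchy}
\frac{\det(1-t\Lambda^2g)}{\det(1-t^{1/2}g\otimes w)}=\sum_\nu t^{|\nu|/2}s_\nu(g)\spc_\nu(w),
\qquad
\frac{\det(1-tS^2g)}{\det(1-t^{1/2}g\otimes w)}=\sum_\nu t^{|\nu|/2}s_\nu(g)\oc_\nu(w),
\end{equation}
where $s_\nu$ is the Schur function. Recall that $\Ad g=\Lambda^2g$ on $O(n)$ and $\Ad g=S^2g$ on $Sp(n)$.

Suppose that $\nu$ has at most $n$ parts. The integral of $s_\nu$ over $O(n)$ is $1$ if all rows of $\nu$ are even, and $0$ otherwise. Its integral over $Sp(n)$ is $1$ if all columns are even, and $0$ otherwise \cite[Chapter VII, Sections 3 and 6]{M}. Multiplication by the determinant adds a column of length $n$. Hence the integral of $\det\cdot s_\nu$ over $O(n)$ is $1$ if $\nu$ has exactly $n$ parts, all odd, and $0$ otherwise.

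\subsection{The weight $\sigma$}
In type $D$ we use the standard basis $e_1,\dots,e_{2m}$, with $\alpha_p=e_p-e_{p+1}$ for $p<2m$ and $\alpha_{2m}=e_{2m-1}+e_{2m}$. Then $\sigma=(1,0,1,0,\dots,1,0)$ and $\theta=e_1+e_2$. In type $E$, the coefficients of $\sigma$ and $\theta$ in the simple roots are
\begin{equation}
\label{eq:coeffs}
\begin{array}{lll}
E_7:&\sigma=(1,\frac52,3,4,\frac72,2,\frac32),&\theta=(2,2,3,4,3,2,1),\\[3pt]
E_8:&\sigma=(2,4,5,7,6,4,3,1),&\theta=(2,3,4,6,5,4,3,2).
\end{array}
\end{equation}
Thus $(\sigma,\sigma)$ equals $m$, $\frac72$ or $4$. In all cases $-1\in W$, $(\theta,\sigma)=1$, and $\theta_i=0$ for $i\in I_+$. Let $R_\sigma$ be the set of roots orthogonal to $\sigma$, with the positive system inherited from $R$, and let $\rho_\sigma$ be its Weyl vector.

\begin{lem}
\label{lem:levi}
The simple roots of $R_\sigma$ are the sums $\alpha_i+\alpha_j$ with $i\sim j$. Every root $\alpha$ with $(\sigma,\alpha)=2$ is positive.
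\end{lem}

\begin{proof}
The number $(\sigma,\alpha)$ has the parity of the height of $\alpha$. The $|I|-1$ roots $\alpha_i+\alpha_j$ lie in $R_\sigma$ and have height two. They are therefore simple both in $R_\sigma$ and in the larger subsystem of roots of even height. The first claim follows because $R_\sigma$ has rank at most $|I|-1$.

The larger subsystem has at most one more simple root. The sum of the simple roots at the trivalent vertex and its three neighbours is a positive root whose pairing with $\sigma$ is $2$. So the extra simple root exists and pairs positively with $\sigma$, which gives the second claim.
\end{proof}

Put $\omega_+=\sum_{i\in I_+}\omega_i$. It pairs to $1$ with each simple root of $R_\sigma$, so
\begin{equation}
\label{eq:kappa}
\omega_+=\rho_\sigma+\kappa\sigma,\qquad \kappa=\frac{(\omega_+,\sigma)}{(\sigma,\sigma)}=\frac{m+1}2,\ 3,\ \frac92
\end{equation}
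in types $D_{2m}$, $E_7$ and $E_8$ respectively. For $\lambda\in\Sigma(\sigma)$, define
\begin{gather*}
N(\lambda)=\#\{\alpha\in R_\sigma:(\lambda,\alpha)=1\},\qquad
M(\lambda)=\#\{\alpha\in R:(\lambda,\alpha)=2\},\\
k(\lambda)=\kappa\cdot(\lambda,\lambda)+\tfrac12N(\lambda).
\end{gather*}

\begin{lem}
\label{lem:sphere}
We have $(\lambda,\sigma)\leq(\lambda,\lambda)$ for all $\lambda\in P$. The set $\Sigma(\sigma)$ consists of $0$ and the weights described in Table \ref{tab:sphere}. The map $\lambda\mapsto z^\lambda$ is a bijection from $\Sigma(\sigma)$ to the set of squarefree monomials.
\end{lem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|c|c|c|c|c|c|c}
\Gamma&\lambda^+&\text{number}&(\lambda,\lambda)&N&M&k&2k+M\\\hline
D_{2m}&e_1+\dots+e_j,\ 1\leq j\leq m&\binom mj&j&j(m-j)&\binom j2&\frac12j(2m+1-j)&2mj-\binom j2\\
&\omega_{2m-1}\text{ or }\omega_{2m}&2^m&m/2&\binom m2&0&m^2/2&m^2\\\hline
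E_7&\omega_7&7&3/2&6&0&15/2&15\\
&\omega_1&7&2&6&1&9&19\\
&\omega_2&1&7/2&0&7&21/2&28\\\hline
E_8&\omega_8&14&2&12&1&15&31\\
&\omega_1&1&4&0&14&18&50
\end{array}
\]
\caption{The nonzero elements of $\Sigma(\sigma)$.}
\label{tab:sphere}
\end{table}

\begin{proof}
In type $D$, write $(\lambda,\lambda-\sigma)$ as a sum over the coordinates. If the coordinates of $\lambda$ are integers, every term is nonnegative, and the sum vanishes exactly when $\lambda$ is the sum of a subset of $e_1,e_3,\dots,e_{2m-1}$. If they are half-integers, each odd position contributes at least $-\frac14$ and each even position at least $\frac14$. Equality then holds exactly for $\lambda=\frac12(1,\pm1,1,\pm1,\dots,1,\pm1)$. The first family gives each monomial containing both or neither of $z_{2m-1},z_{2m}$ once, and the second gives each remaining monomial once.

In type $E$, the weights of the same length as $\sigma$ form a single $W$-orbit. We may therefore use the following models, in which $\sigma=2\varepsilon_1$; see \cite[Chapter 4]{CS}.
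\begin{itemize}
\item For $E_8$, let $\varepsilon_1,\dots,\varepsilon_8$ be an orthonormal basis. Then $P$ consists of the vectors in $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum, and $R_\sigma=\{\pm\varepsilon_a\pm\varepsilon_b:2\leq a<b\}$ has type $D_7$.
\item For $E_7$, let $\varepsilon_1,\dots,\varepsilon_8$ be the projections of an orthonormal basis of $\R^8$ to the hyperplane of coordinate sum zero. Then $P$ consists of the integer combinations $\sum c_a\varepsilon_a$ with $\sum c_a$ even, and $R_\sigma=\{\pm(\varepsilon_a-\varepsilon_b):2\leq a<b\}$ has type $A_6$.
\end{itemize}
In both models, the shortest vectors of $P-\varepsilon_1$ are the $\pm\varepsilon_a$. Since $(\lambda,\lambda-\sigma)=|\lambda-\varepsilon_1|^2-|\varepsilon_1|^2$, the inequality holds and $\Sigma(\sigma)=\{\varepsilon_1\pm\varepsilon_a:1\leq a\leq8\}$. The table is read off from these descriptions.

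It remains to see that all sixteen monomials occur in type $E$. By \eqref{eq:coeffs}, $\Sigma(\sigma)$ contains $\omega_7$ in type $E_7$, and $\omega_7-\omega_8$ in type $E_8$. Reflect this weight successively in the roots
\begin{equation*}
\alpha_6+\alpha_7,\quad\alpha_4+\alpha_5,\quad\alpha_1+\alpha_3,\quad\alpha_2+\alpha_4,\quad\alpha_5+\alpha_6,\quad\alpha_3+\alpha_4
\end{equation*}
of $R_\sigma$. Each reflection subtracts the root, and the resulting elements of $\Sigma(\sigma)$ give the monomials $z_7$, $z_5$, $z_2z_3$, $z_2$, $z_3z_5$, $z_3z_7$ and $z_2z_5z_7$. The weight $0$ gives $1$. The symmetry $\lambda\mapsto\sigma-\lambda$ multiplies by $z_2z_3z_5z_7$ and gives the other eight.
\end{proof}

The table shows that $k(\lambda)$ depends only on $\lambda^+$. We extend it to a $W$-invariant function on $W\Sigma(\sigma)$. Let $\Pi$ be the finite set of elements of $\sigma+Q$ lying in the convex hull of $W\sigma$.

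\begin{lem}
\label{lem:small}
Let $\mu\in\Pi$ and $\alpha\in R$.
\begin{enumerate}[(a)]
\item We have $\Sigma(\mu)\subseteq W\Sigma(\sigma)$.
\item If $\lambda\in\Sigma(\mu)$, then $|(\lambda,\alpha)|+|(\mu-\lambda,\alpha)|\leq2$. In particular $|(\mu,\alpha)|\leq2$.
\item If $(\mu,\alpha)=2$, then $\mu-\alpha\in\Pi$ and $\Sigma(\mu-\alpha)=\{\lambda\in\Sigma(\mu):(\lambda,\alpha)=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:sphere} and convexity,
\begin{equation}
\label{eq:voronoi}
(\lambda,\mu)\leq(\lambda,\lambda)\qquad\text{for all }\lambda\in P,\ \mu\in\Pi.
\end{equation}
If equality holds for some $\mu$, then it holds at a vertex of the convex hull, which gives (a). For (b), put $a=(\lambda,\alpha)$ and $b=(\mu-\lambda,\alpha)$. Applying \eqref{eq:voronoi} to $\pm\alpha$ gives $|a+b|\leq2$, and applying it to $\lambda\pm\alpha$ gives $|a-b|\leq2$. For (c), note that $\mu-\alpha$ is the midpoint of $\mu$ and its reflection $\mu-2\alpha$. Equality in \eqref{eq:voronoi} holds at the midpoint exactly when it holds at both ends.
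\end{proof}

\section{Rank reduction}
\label{sec:reduction}
This section has two aims: to find linear relations among the $F(\mu)$ with $\mu\in\Pi$, and to show that they leave only a few values undetermined. When a vertex $i\in I_+$ is fixed, we write $H=H^0+H^1$, where $H^1$ collects the squarefree monomials of $H$ that contain $z_i$. For $j\in I_-$, note that $z^{\alpha_j}=\prod_{i\sim j}z_i$.

\begin{prop}
\label{prop:rec}
The function $H=F$ satisfies the following relations for all $\mu\in\Pi$. If $i\in I_+$, then
\begin{align}
H^1(\mu)&=0&&\text{if }\mu_i=0,\label{R1}\\
H(\mu)&=H^0(\mu-\alpha_i)-tH^1(\mu-\alpha_i)&&\text{if }\mu_i=1,\label{R2}\\
H(\mu)&=(1-t^3)H(\mu-\alpha_i)+t^3H^0(\mu-2\alpha_i)-t^2H^1(\mu-2\alpha_i)&&\text{if }\mu_i=2.\label{R3}
\end{align}
If $j\in I_-$, then
\begin{align}
(1-z^{\alpha_j})\big(H(\mu)-H(\mu-\alpha_j)\big)&=0&&\text{if }\mu_j=1,\label{R4}\\
(1-z^{\alpha_j})\big(H(\mu)-(1-t)H(\mu-\alpha_j)-tH(\mu-2\alpha_j)\big)&=0&&\text{if }\mu_j=2.\label{R5}
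\end{align}
\end{prop}

All the weights appearing here belong to $\Pi$, by $W$-invariance and Lemma \ref{lem:small}(c).

\subsection{Integrals at one vertex}
For $\delta\in\{0,1\}$, define
\begin{equation*}
A_n^\delta(w)=\int_{O(n)}\frac{(\det g)^\delta\det(1-t\Ad g)}{\det(1-t^{1/2}g\otimes w)}\,dg,
\qquad
B_n(w)=\int_{Sp(n)}\frac{\det(1-t\Ad g)}{\det(1-t^{1/2}g\otimes w)}\,dg,
\end{equation*}
and let these be zero for $n<0$. By \eqref{eq:cauchy}, they are sums of universal characters over partitions of bounded length. The next two lemmas follow from the first cases of the classical modification rules for such characters, see \cite{KT,SSW}. We derive what we need directly from \eqref{eq:JT}, taking $p$ large and allowing columns of length zero.

\begin{lem}
\label{lem:O}
For $w\in Sp(2L)$, we have
\begin{gather*}
A^0_{L+2}=A^0_{L+1}=A^0_L,\qquad A^0_{L+3}=(1-t^3)A^0_{L+1}+t^3A^0_{L-1},\\
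A^1_{L+1}=0,\qquad A^1_{L+2}=-tA^1_L,\qquad A^1_{L+3}=-t^2A^1_{L-1}.
\end{gather*}
\end{lem}

\begin{proof}
Row $a$ of the determinant for $\spc_\nu(w)$ depends only on $x_a=\nu'_a-a-L$. It is an odd function of $x_a$, because $E_{L+k}=E_{L-k}$. Hence $\spc_\nu(w)=0$ if some $x_a$ is zero, or if two of the $x_a$ have the same absolute value.

The series $A_n^0$ is the sum of $t^{|\nu|/2}\spc_\nu(w)$ over the partitions with $n\geq\nu'_1=\nu'_2\geq\nu'_3=\nu'_4\geq\cdots$. Let $T_l$ be the part of this sum with $\nu'_1=l$. Then $T_{L+1}=T_{L+2}=0$, since $x_1$ or $x_2$ vanishes. In $T_{L+3}$ we have $(x_1,x_2)=(2,1)$, and the terms with $\nu'_3>L$ vanish because $x_3\in\{0,-1,-2\}$. In the other terms, replace $(2,1)$ by $(-1,-2)$. This changes the sign of the determinant and shortens the first two columns to length $L$. Thus $T_{L+3}=-t^3T_L=-t^3(A^0_L-A^0_{L-1})$, which proves the first line.

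The series $A_n^1$ is the same sum over the partitions with $n=\nu'_1\geq\nu'_2=\nu'_3\geq\cdots$. If $n=L+1$, then $x_1=0$. If $n=L+2$, then $x_1=1$, and the terms with $\nu'_2>L$ vanish because $x_2\in\{0,-1\}$. Replacing $x_1$ by $-1$ in the other terms gives $-tA^1_L$. If $n=L+3$, then $x_1=2$, and the terms with $\nu'_2\geq L$ vanish because $x_2$ or $x_3=x_2-1$ lies in $\{0,-2\}$. Replacing $x_1$ by $-2$ gives $-t^2A^1_{L-1}$.
\end{proof}

\begin{lem}
\label{lem:Sp}
Let $w\in O(2L)$ with $\det w=-1$. If $L$ is even, then $B_L=B_{L-2}$. If $L$ is odd, then $B_{L+1}=(1-t)B_{L-1}+tB_{L-3}$.
\end{lem}

\begin{proof}
Now $E_{L+k}=-E_{L-k}$, so row $a$ of the determinant for $\oc_\nu(w)$ is an odd function of $x_a=\nu'_a-a+1-L$. The series $B_n$ is the sum of $t^{|\nu|/2}\oc_\nu(w)$ over partitions whose columns are even and of length at most $n$. Let $T_l$ be the part with $\nu'_1=l$.

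If $L$ is even, then $T_L=0$ because $x_1=0$. If $L$ is odd, the terms of $T_{L+1}$ with $\nu'_2=L+1$ vanish because $x_2=0$. Replacing $x_1=1$ by $-1$ in the other terms gives $T_{L+1}=-tT_{L-1}=-t(B_{L-1}-B_{L-3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
If $\mu$ has a negative rank, then every term is zero, so assume that it does not. Fix a vertex $v$, let $w=\bigoplus_{v'\sim v}g_{v'}$, and put $L=\sum_{v'\sim v}r_{v'}$. The factors of $\Omega$ that involve $g_v$ are $\det(1-t\Ad g_v)/\det(1-t^{1/2}g_v\otimes w)$.

If $v=i\in I_+$, then $2r_i=L+1+\mu_i$, and the integral over $g_i$ in \eqref{eq:F} is $A^0_{2r_i}(w)+z_iA^1_{2r_i}(w)$. So \eqref{R1}--\eqref{R3} follow from Lemma \ref{lem:O}.

If $v=j\in I_-$, then $2r_j=L-1+\mu_j$, and the integral over $g_j$ is $B_{2r_j}(w)$. Since $z_i(1+z_i\det g_i)=\det g_i\,(1+z_i\det g_i)$, multiplying \eqref{eq:F} by $1-z^{\alpha_j}$ inserts the factor $1-\det w$. Only matrices with $\det w=-1$ then contribute, and \eqref{R4} and \eqref{R5} follow from Lemma \ref{lem:Sp}.
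\end{proof}

\subsection{Uniqueness}
Call $\mu\in\Pi$ \emph{terminal} if $\mu_i\leq0$ for all $i\in I_+$, and $\mu_i+\mu_j\leq0$ for all edges $i\sim j$.

\begin{prop}
\label{prop:unique}
Let $H$ be a function on $\Pi$ whose values are polynomials in the $z_i$ over $\mathbb Q(\!(t^{1/2})\!)$. If $H$ satisfies \eqref{R1}--\eqref{R5} and vanishes at every terminal weight, then $H=0$.
\end{prop}

\begin{proof}
We use induction on $(\mu,\rho)$, and may assume that $\mu$ is not terminal. If $\mu_i>0$ for some $i\in I_+$, then $H(\mu)=0$ by \eqref{R2} or \eqref{R3}.

Otherwise, there are adjacent vertices $i\in I_+$ and $j\in I_-$ with $\mu_i\leq0<\mu_i+\mu_j$. By \eqref{R4} or \eqref{R5}, we have $(1-z^{\alpha_j})H(\mu)=0$. The monomial $z^{\alpha_j}$ contains $z_i$, so this says that
\begin{equation}
\label{eq:half}
H^1(\mu)=z^{\alpha_j}H^0(\mu).
\end{equation}
If $\mu_i=0$, then \eqref{R1} and \eqref{eq:half} give $H(\mu)=0$.

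The only other case is $(\mu_i,\mu_j)=(-1,2)$. The weight $\mu+\alpha_i-\alpha_j$ lies in $W\mu$ and pairs to $2$ with $\alpha_i$. By \eqref{R3} and induction, $H$ vanishes there. Relation \eqref{R4} at $\mu+\alpha_i$ now gives $(1-z^{\alpha_j})H(\mu+\alpha_i)=0$. By \eqref{R2}, this means that $-tH^1(\mu)=z^{\alpha_j}H^0(\mu)$. Comparing with \eqref{eq:half}, we get $(1+t)H^1(\mu)=0$, and so $H(\mu)=0$.
\end{proof}

\section{An explicit solution}
\label{sec:solution}
We now state the general formula, and check that it satisfies the recurrences. Define
\begin{equation*}
\phi(a,b)=\begin{cases}\binom a2+ab&\text{if }a>0,\\0&\text{if }a\leq0.\end{cases}
\end{equation*}
On integer pairs with $|a|+|b|\leq2$, its only nonzero values are $\phi(2,0)=\phi(1,1)=1$ and $\phi(1,-1)=-1$. For $\mu\in P$ and $\lambda\in W\Sigma(\sigma)$, put
\begin{equation*}
\eta(\mu,\lambda)=k(\lambda)+(\lambda,\omega_+)+\sum_{\alpha>0}\phi\big((\lambda,\alpha),(\mu-\lambda,\alpha)\big),
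\qquad
c(\mu,\lambda)=(-1)^{(\lambda,\lambda+\sigma)}\,t^{\eta(\mu,\lambda)}.
\end{equation*}
Both exponents are integers. Indeed, modulo $\Z$ they depend only on the $W$-orbit of $\lambda$, and by Lemma \ref{lem:ends} below they vanish for $\mu=-\sigma$ and $\lambda\in\Sigma(-\sigma)$.

\begin{thm}
\label{thm:general}
For every $\mu\in\Pi$, the integral $F(\mu)$ is equal to
\begin{equation*}
\Phi(\mu):=\sum_{\lambda\in\Sigma(\mu)}c(\mu,\lambda)\,z^\lambda.
\end{equation*}
\end{thm}

The proof will be completed in Section \ref{sec:terminal}.

\subsection{The values at $\pm\sigma$}

\begin{lem}
\label{lem:ends}
For $\lambda\in\Sigma(\sigma)$, we have $c(-\sigma,-\lambda)=1$ and $c(\sigma,\lambda)=(-1)^{2(\lambda,\lambda)}t^{2k(\lambda)+M(\lambda)}$.
\end{lem}

\begin{proof}
The signs follow from $(\lambda,\sigma)=(\lambda,\lambda)$. We omit $\lambda$ from the notation $k$, $M$ and $N$. Say that a root $\alpha$ has type $(a,b)$ if $(\lambda,\alpha)=a$ and $(\sigma-\lambda,\alpha)=b$. By Lemma \ref{lem:small}(b), there are $M$ roots of type $(2,0)$ and $N$ of type $(1,-1)$. The sum of $ab$ over all roots is a multiple of $(\lambda,\sigma-\lambda)=0$, so there are also $N$ roots of type $(1,1)$. All roots of types $(2,0)$ and $(1,1)$ are positive by Lemma \ref{lem:levi}.

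Let $N_\pm$ be the number of positive roots of type $\pm(1,-1)$. Then $N_++N_-=N$ and $N_+-N_-=2(\lambda,\rho_\sigma)$, so \eqref{eq:kappa} gives $(\lambda,\omega_+)=k-N_-$. Therefore
\begin{align*}
\eta(-\sigma,-\lambda)&=k-(k-N_-)-N_-=0,\\
\eta(\sigma,\lambda)&=k+(k-N_-)+M+N-N_+=2k+M.\qedhere
\end{align*}
\end{proof}

\subsection{Verification of the recurrences}
Let $s_i$ denote the simple reflection at the vertex $i$.

\begin{lem}
\label{lem:reflect}
Let $\mu\in P$, $\lambda\in W\Sigma(\sigma)$ and $i\in I$. Put $a=\lambda_i$ and $b=\mu_i-a$.
\begin{enumerate}[(a)]
\item If $a\geq0$, then $c(\mu,\lambda)=(-1)^at^{a(\alpha_i,\omega_+)+\phi(a,b)}\,c(s_i\mu,s_i\lambda)$.
\item If $a=0$, then $c(\mu+\alpha_i,\lambda)=c(\mu,\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
The reflection $s_i$ permutes the positive roots other than $\alpha_i$. Part (a) follows from this, together with $\phi(-a,-b)=0$ and $(\alpha_i,\sigma)=\pm1$. For (b), the change in $\eta$ is the sum of $(\lambda,\alpha)(\alpha_i,\alpha)$ over the positive roots with $(\lambda,\alpha)>0$. This set is stable under $s_i$, which negates the summand.
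\end{proof}

\begin{prop}
\label{prop:Phi}
The function $H=\Phi$ satisfies \eqref{R1}--\eqref{R5}.
\end{prop}

\begin{proof}
Fix $i\in I$. For $\lambda\in\Sigma(\mu)$, the pair $(a,b)$ of Lemma \ref{lem:reflect} has $a+b=\mu_i$ and $|a|+|b|\leq2$. Note also that $z^{\alpha_i}=1$ if $i\in I_+$.

Suppose that $i\in I_+$ and $\mu_i=0$. Then $s_i$ preserves $\Sigma(\mu)$, and the terms containing $z_i$ are those with $(a,b)=\pm(1,-1)$. By Lemma \ref{lem:reflect}(a), these satisfy $c(\mu,\lambda)=-c(\mu,s_i\lambda)$. This proves \eqref{R1}.

Now suppose that $\mu_i\in\{1,2\}$, so that $0\leq a\leq\mu_i$. Write $\Phi(s_i\mu)=\sum_a\Phi_a$, where $\Phi_a$ is the contribution of the weights $s_i\lambda$ with $\lambda\in\Sigma(\mu)$ and $\lambda_i=a$. By Lemma \ref{lem:reflect}(a), the value of $\Phi(\mu)$ is as follows:
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
&\mu_i=1&\mu_i=2\\\hline
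i\in I_+&\Phi_0-t\Phi_1&\Phi_0-t^2\Phi_1+t^3\Phi_2\\
i\in I_-&\Phi_0-z^{\alpha_i}\Phi_1&\Phi_0-tz^{\alpha_i}\Phi_1+t\Phi_2
\end{array}
\end{equation*}
When $\mu_i=2$, Lemmas \ref{lem:small}(c) and \ref{lem:reflect}(b) also give $\Phi(\mu-\alpha_i)=\Phi_0$. For $i\in I_+$, the part of $\Phi(s_i\mu)$ containing $z_i$ is $\Phi_1$, so the first row gives \eqref{R2} and \eqref{R3}. The second row gives \eqref{R4} and \eqref{R5}, because $-z^{\alpha_i}(1-z^{\alpha_i})=1-z^{\alpha_i}$.
\end{proof}

\section{Terminal weights}
\label{sec:terminal}
By Propositions \ref{prop:rec}, \ref{prop:unique} and \ref{prop:Phi}, it remains to compare $F$ and $\Phi$ at the terminal weights. We first list these weights. They turn out to be of two kinds, which we then treat in turn.

\subsection{Classification}
Call $\mu$ \emph{balanced} if all $r_i\geq0$, and $\mu_i=0$ whenever $r_i>0$.

\begin{lem}
\label{lem:list}
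Every terminal weight appears in the following list.
\begin{enumerate}[(a)]
\item In type $D_{2m}$, the vectors made of $p$ pairs $(-1,-1)$, followed by $q$ pairs $(-1,0)$, followed by zeros, where $m-2p-q$ is even and nonnegative. Those with $p=0$ are balanced.
\item In type $E_7$, the balanced weights $-\sigma$ and $-\omega_7$, and the weight $-\omega_2$.
\item In type $E_8$, the balanced weights $-\sigma$, $0$ and $\omega_8-\omega_7$, and the weights $-\omega_8$, $-\omega_1$ and $\omega_1-\omega_3$.
\end{enumerate}
The weights not listed as balanced satisfy $(\mu,\theta)=-2$.
\end{lem}

\begin{proof}
In type $D$, an element $(x_1,\dots,x_{2m})$ of $\Pi$ has entries in $\{0,\pm1\}$. The number of nonzero entries is at most $m$ and has the parity of $m$. The weight is terminal when
\begin{equation*}
x_{2a-1}\leq x_{2a},\qquad x_a\leq x_{a+2},\qquad x_{2m-1}+x_{2m}\leq0,\qquad x_{2m-2}+x_{2m}\leq0
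\end{equation*}
for all $a$ for which these make sense. If $x_{2m}\neq0$, these force all other entries to be $-1$, which is impossible. So $x_{2m}=0$, and (a) follows.

In type $E$, for $K\subseteq I_+$ let $\gamma_K=\sum_j\omega_j-\sum_{i\in K}\omega_i$, where $j$ runs over the vertices of $I_-$ all of whose neighbours lie in $K$. If $\mu$ is terminal and $K_s=\{i\in I_+:\mu_i\leq-s\}$, then $\mu-\gamma_{K_1}-\gamma_{K_2}$ is a sum of weights $-\omega_j$ with $j\in I_-$. Splitting each $\gamma_K$ as far as possible, we see that $\mu$ is a sum of weights $\gamma$ from the following table, whose entries are computed from \eqref{eq:coeffs}.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|ccccccccccc}
&\gamma&\gamma_2&\gamma_3&\gamma_5&\gamma_7&\gamma_{57}&\gamma_{235}&\gamma_{2357}&-\omega_1&-\omega_4&-\omega_6&-\omega_8\\\hline
E_7&-(\gamma,\sigma)&\frac52&2&\frac72&\frac32&3&4&\frac72&1&4&2&\\
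&-(\gamma,\theta)&2&1&3&1&2&2&1&2&4&2&\\\hline
E_8&-(\gamma,\sigma)&4&3&6&2&4&6&4&2&7&4&1\\
&-(\gamma,\theta)&3&2&5&1&2&4&1&2&6&4&2
\end{array}
\end{equation*}
If $\mu\in\Pi$ and $\mu\neq-\sigma$, then $-(\mu,\sigma)<(\sigma,\sigma)$ and $-(\mu,\theta)\leq2$. In type $E_7$ we also have $(\mu,\sigma)\in\frac12+\Z$. These conditions leave $\gamma_2$ and $\gamma_7$ in type $E_7$, and $0$, $\gamma_3$, $\gamma_7$, $-\omega_1$ and $-\omega_8$ in type $E_8$. The weights $-\sigma$ and $0$ are clearly balanced. So is $\gamma_7$ in both types, because $\gamma_7+\sigma=\alpha_2+\alpha_3+\alpha_4+\alpha_5$.
\end{proof}

\subsection{Balanced weights}
In the following proof, the strict inequality \eqref{eq:good} is the positivity of monopole dimensions considered by Gaiotto and Witten \cite{GW}. The degree bound that we deduce from it is a form of Stanley's reciprocity for linear Diophantine equations \cite{S}, and we include the short argument.

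\begin{lem}
\label{lem:balancedF}
If $\mu\in\Pi$ is balanced, then $F(\mu)=\prod_{i\in I_+:\,r_i=0}(1+z_i)$.
\end{lem}

\begin{proof}
Put $G=G(\mu)$ and $r=\mu+\sigma$. We may assume that $r\neq0$. By \eqref{R1}, inserting any nontrivial product of determinants into the integral of $\Omega$ gives zero. Hence $F(\mu)$ is the stated product times $f=\int_G\Omega$, and $f$ is also the integral of $\Omega$ over the identity component. It has constant term $1$. We will show that $f$ is a polynomial in $u=t^{1/2}$, and that its degree is at most zero.

\emph{Step 1: $f$ is a polynomial.} Let $V_i=\mathbb C^{2r_i}$ and $U=\bigoplus V_i\otimes V_j$, with one summand for each edge. This is a symplectic representation of $G$. Let $Z\subseteq U$ be the zero scheme of its moment map. The series $f$ is the graded Euler characteristic of the $G$-invariant part of the Koszul complex of the moment map. The invariant part of the Koszul homology is a finitely generated module over $\mathbb C[Z]^G$. It is therefore enough to show that all homogeneous invariants of positive degree vanish at the points of $Z$.

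A point of $U$ gives a pair of mutually adjoint maps between $V_i$ and $V_j$ for each edge, and the moment map equations are the preprojective relations for $\Gamma$. By the first fundamental theorem for the orthogonal and symplectic groups, $\mathbb C[U]^G$ is generated by traces along closed paths. These vanish on $Z$, because every finite-dimensional representation of the preprojective algebra of a Dynkin diagram is nilpotent \cite[Proposition 14.2]{L}.

\emph{Step 2: an inequality between weights and roots.} Let $w_1,\dots,w_D$ be the weights of $U$ for a maximal torus of $G$, and let $\beta$ run over the roots of $G$. We have
\begin{equation*}
\dim G-\tfrac12D=(r,r)-(r,\sigma)=(r,\mu)=0.
\end{equation*}
Let $\xi\neq0$ be a real cocharacter of the torus. For $s>0$, let $d_i(s)$ be the number of eigenvalues of $\xi$ on $V_i$ that exceed $s$, and put $d=\sum_id_i\alpha_i$. The spectrum of $\xi$ on each $V_i$ is symmetric about zero. Hence the sums of the absolute values of its eigenvalues on $V_i\otimes V_j$, and on the Lie algebra at the vertex $i\in I_\pm$, are respectively
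\begin{equation*}
2\int_0^\infty\big(d_i(2r_j-d_j)+d_j(2r_i-d_i)\big)\,ds,
\qquad
2\int_0^\infty\big(d_i(2r_i-d_i)\mp d_i\big)\,ds.
\end{equation*}
Since $\mu$ is balanced, $(d,\mu)=0$, and therefore
\begin{equation}
\label{eq:good}
\sum_{a=1}^D|\langle w_a,\xi\rangle|-2\sum_\beta|\langle\beta,\xi\rangle|
=2\int_0^\infty\big((d,d)-2(d,\mu)\big)\,ds>0.
\end{equation}
Let $\gamma$ be a sum of roots of $G$, each used at most twice. Both the roots and the $w_a$ are stable under negation, so \eqref{eq:good} gives $\langle\gamma,\xi\rangle<\sum_a\max(\langle w_a,\xi\rangle,0)$ for all $\xi\neq0$. Thus $\gamma$ lies in the interior of $\sum_a[0,1]w_a$. We can then write $\gamma=\sum_ay_aw_a$ with $y\in(0,1)^D$.

\emph{Step 3: the degree bound.} By the Weyl integration formula, $f$ is a linear combination of series
\begin{equation*}
u^n\sum_{x\in\Z_{\geq0}^D:\ \gamma+\sum_ax_aw_a=0}u^{|x|},
\end{equation*}
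where $n\leq2\dim G=D$, $\gamma$ is as in Step 2, and $|x|=\sum_ax_a$. The sum runs over those $x\in\Z^D$ for which $x+y$ lies in the rational cone $\{v\in\R_{\geq0}^D:\sum_av_aw_a=0\}$. Partition this cone into relatively open simplicial cones with integral generators. A cone with generators $v_1,\dots,v_l$ contributes
\begin{equation*}
\frac{\sum_xu^{|x|}}{(1-u^{|v_1|})\cdots(1-u^{|v_l|})},
\end{equation*}
where $x$ runs over the integer vectors with $x+y\in\sum_b(0,1]v_b$. For such $x$, the integer vector $\sum_bv_b-x$ is at least $y$ in every coordinate, and hence at least $1$. So each contribution has degree at most $-D$ as a rational function of $u$. It follows that $\deg f\leq0$, and thus $f=1$.
\end{proof}

\begin{lem}
\label{lem:balancedPhi}
If $\mu$ is one of the balanced weights in Lemma \ref{lem:list}, then $\Phi(\mu)=F(\mu)$.
\end{lem}

\begin{proof}
For $\mu=-\sigma$, Lemmas \ref{lem:sphere} and \ref{lem:ends} give $\Phi(\mu)=\prod_{i\in I_+}(1+z_i)$, as required.

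Let $\mu\neq-\sigma$. In type $D$ we then have $q\leq m-2$, and the calculation in the proof of Lemma \ref{lem:sphere} shows that $\Sigma(\mu)$ consists of the sums of subsets of $-e_1,-e_3,\dots,-e_{2q-1}$. In type $E$, the weight $\mu$ is zero or a shortest nonzero vector of $P$, so $\Sigma(\mu)=\{0,\mu\}$. In every case
\begin{equation*}
\sum_{\lambda\in\Sigma(\mu)}z^\lambda=\prod_{i\in I_+:\,r_i=0}(1+z_i),
\end{equation*}
and each $\lambda\in\Sigma(\mu)$ has $\lambda_i=0$ whenever $r_i>0$. The latter property shows that $\lambda\in\Sigma(-\sigma)$. Lemmas \ref{lem:reflect}(b) and \ref{lem:ends} then give $c(\mu,\lambda)=c(-\sigma,\lambda)=1$, and we conclude by Lemma \ref{lem:balancedF}.
\end{proof}

\subsection{The remaining weights}

\begin{lem}
\label{lem:vanish}
If $\mu$ is a weight in Lemma \ref{lem:list} with $(\mu,\theta)=-2$, then $\Phi(\mu)=F(\mu)=0$.
\end{lem}

\begin{proof}
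Since $(\mu+\sigma,\theta)=-1$ and $\theta$ is dominant, some $r_i$ is negative. So $F(\mu)=0$.

Let $\Sigma'$ be the set of $\lambda\in\Sigma(\mu)$ such that $\lambda_i=0$ for every $i\in I_+$ with $\mu_i=0$. At such a vertex we always have $|\lambda_i|\leq1$. By \eqref{R1} for $\Phi$, we may therefore restrict the sum defining $\Phi(\mu)$ to $\Sigma'$. We claim that $\Sigma'$ is a disjoint union of pairs $\{\lambda,\lambda-\theta\}$ with $(\lambda,\theta)=0$.

In type $D$, the last two coordinates of $\mu$ vanish, so the same is true for $\lambda\in\Sigma'$. Thus $\lambda$ has integer coordinates, and is obtained from $\mu$ by replacing some entries with zeros. Its first two entries must be equal, and they can be $(0,0)$ or $(-1,-1)$ independently of the others. This proves the claim in type $D$.

In type $E_8$ with $\mu=-\omega_8$, we have $\Sigma(\mu)=\{0,-\theta\}$. In the other three cases $\mu\in W\sigma$, and $\Sigma'$ contains the four weights $0$, $-\theta$, $\mu+\theta$ and $\mu$. We check that it contains no more, using the models in the proof of Lemma \ref{lem:sphere}.
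\begin{itemize}
\item For $\mu=-\omega_2$ in type $E_7$, the elements of $\Sigma(\mu)\setminus\{0,\mu\}$ restrict to the weights of the two seven-dimensional representations of the subdiagram $A_6$. One weight of each is orthogonal to $\alpha_3$, $\alpha_5$ and $\alpha_7$.
\item For $\mu=-\omega_1$ in type $E_8$, they restrict to the weights of the vector representation of the subdiagram $D_7$. Two of these are orthogonal to $\alpha_2$, $\alpha_5$ and $\alpha_7$.
\item The case $\mu=\omega_1-\omega_3=s_1(-\omega_1)$ follows from the previous one, since $s_1$ fixes $\alpha_2$, $\alpha_5$ and $\alpha_7$.
\end{itemize}
This proves the claim.

The two members of a pair give the same monomial $z^\lambda$. Their signs are opposite, because $(\theta,\sigma)=1$. It remains to show that their exponents agree. Roots orthogonal to $\theta$ contribute equally to both, and $\theta$ itself contributes zero to both. The other positive roots are exactly the roots $\alpha$ with $(\alpha,\theta)=1$. For such a root, put $a=(\lambda,\alpha)$ and $b=(\mu-\lambda,\alpha)$. Lemma \ref{lem:small}(b), applied to $\alpha$ and to $\theta-\alpha$, gives $|a|+|b|\leq2$ and $|a|+|b+2|\leq2$. Thus $a\leq1$, and $a=1$ forces $b=-1$. So $\phi(a-1,b+1)=0$, while $\phi(a,b)$ is $-1$ if $a=1$ and $0$ otherwise. Hence
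\begin{equation*}
\eta(\mu,\lambda-\theta)-\eta(\mu,\lambda)=\big(k(\lambda-\theta)-k(\lambda)\big)-(\theta,\omega_+)+\#\{\alpha\in R:(\alpha,\theta)=(\alpha,\lambda)=1\}.
\end{equation*}

We evaluate the three terms on the right using Table \ref{tab:sphere}. In type $D$, if $\lambda$ has $j$ nonzero entries, we get $(2m-1-2j)-(2m-1)+2j=0$. In type $E$ with $\lambda=0$, we get $9-9+0$ or $15-15+0$. In type $E$ with $\lambda=\mu+\theta\neq0$, we have $\mu-\lambda=-\theta$, so the last term is the entry $N$ for $\lambda^+$. We then get $3-9+6=0$ in type $E_7$, and $3-15+12=0$ in type $E_8$. All pairs cancel, and so $\Phi(\mu)=0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Propositions \ref{prop:rec} and \ref{prop:Phi}, the difference $F-\Phi$ satisfies \eqref{R1}--\eqref{R5}. It vanishes at every terminal weight by Lemmas \ref{lem:list}, \ref{lem:balancedPhi} and \ref{lem:vanish}. By Proposition \ref{prop:unique}, it vanishes on all of $\Pi$.
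\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:index} and \ref{thm:refined}]
Theorem \ref{thm:general} and Lemma \ref{lem:ends} give
\begin{equation*}
F(\sigma)=\sum_{\lambda\in\Sigma(\sigma)}(-1)^{2(\lambda,\lambda)}\,t^{2k(\lambda)+M(\lambda)}\,z^\lambda.
\end{equation*}
Setting all $z_i=1$ and reading off Table \ref{tab:sphere} proves Theorem \ref{thm:index}.

In the seven rows of the table, the values of $(\lambda^+,\rho)$ are $2mj-\binom{j+1}2$, $\frac12m(2m-1)$, $\frac{27}2$, $17$, $\frac{49}2$, $29$ and $46$, by the plates in \cite{B}. So $2k(\lambda)+M(\lambda)=(\lambda,\lambda)+(\lambda^+,\rho)$ in each row. Together with the bijection in Lemma \ref{lem:sphere}, this proves Theorem \ref{thm:refined}.
\end{proof}

\end{document}
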